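\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rmk}[theo]{Remark}
\newtheorem{que}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hu}{\mathcal H^1}
\newcommand{\FE}{\mathcal FE}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}

\title{The isoperimetric problem in planes\\ with layered or radial density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the plane with an arbitrary positive, lower semicontinuous and locally bounded density depending on one Cartesian coordinate. We give a formula for the least perimeter and characterise all isoperimetric sets. We then take a nonconstant density of this kind which is constant on each side of a strip. We prove that no isoperimetric set crosses the strip if the mean density across it does not exceed the outer values; this bound is optimal when the outer values agree. We also obtain a formula and a characterisation for radial densities, and close with some open questions.
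\end{abstract}

\section{Introduction}

Among planar sets of given area, discs have the shortest boundary. The answer changes when area and length are both weighted by a positive function $f$, called a \emph{density}:
$$
|E|_f=\int_E f,\qquad P_f(E)=\int_{\FE}f\,d\Hu .
$$
Here $\FE$ is the reduced boundary of $E$. We put $I_f(v)=\inf\{P_f(E):|E|_f=v\}$, and call a set \emph{isoperimetric} if it attains this infimum.

Many of the densities studied so far are \emph{layered}, that is, functions of one Cartesian coordinate, or \emph{radial}. Among the former are the exponential density \cite{CJQW}, powers of a coordinate \cite{ABCMP}, and the mixed Euclidean--Gaussian and Euclidean--log-convex densities \cite{FMP,FP}. For the latter see for instance \cite{Cha,KZ,McG}, and \cite{Rit} for the related problem on surfaces of revolution.

Discontinuous densities were considered by Ca\~nete, Miranda and Vittone \cite{CMV}. Their strip density equals $1$ on $\{|y|\le1\}$ and $\la>1$ elsewhere. By \cite[Theorem 3.16]{CMV}, as the area grows the isoperimetric sets are discs in the strip, then pieces of the strip closed by two semicircles, and eventually three-arc sets, which rest on one side of the strip and leave it through the other. For $\la<4/\pi$ and intermediate areas, that theorem also allows four-arc sets, which cross the strip. They conjectured that these never occur, and Leon, Pavlak, Pulla and Shen \cite{LPPS} recently proved it. For a density with one value in a ball and another outside, the classification begun in \cite{CMV} was completed by Pavlak and Shen \cite{PS}. These works rest on listing and comparing the candidates for the particular density.

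In this paper we treat all layered and radial densities at once. We assume only that $f$ is positive, lower semicontinuous and locally bounded.

The paper is organised as follows. Section~\ref{SecGen} contains the method. We calibrate an arbitrary set by solving a one-dimensional problem on its projection, and we show that the resulting lower bound for its perimeter is always an upper bound for $I_f$. No symmetrisation, regularity theory or existence of minimisers is needed.

Section~\ref{SecLay} deals with layered densities $f=f(y)$. Given an interval $(a,b)$, put $h=(f(a)+f(b))/\int_a^bf$ and $\ell(y)=-f(a)+h\int_a^yf$, where $f(\pm\infty)=0$. Our main result, Theorem~\ref{teolay}, states that
$$
I_f(v)=\inf\Big\{hv+2\int_a^b\sqrt{f^2-\ell^2}\,dy\ :\ \int_a^bf<\infty,\ \ |\ell|<f\text{ on }(a,b)\Big\},
$$
and recovers all isoperimetric sets from the optimal intervals by one quadrature. Thus the problem is reduced to minimising an explicit function of two real variables, and $I_f$ is always concave.

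We then let $f$ equal $\la_-$ below the strip and $\la_+$ above it, with arbitrary layers inside. Theorem~\ref{teostrip} shows that, unless $f$ is constant, no isoperimetric set crosses the strip when
$$
\frac12\int_{-1}^1f\,dy\le\min\{\la_-,\la_+\}.
$$
The right-hand side cannot be multiplied by any constant greater than $1$ (Example~\ref{exsharp}). Corollary~\ref{cormax} gives a version for arbitrary families of parallel strips. Each of these two results contains the conjecture of \cite{CMV} as a special case. For the original strip density we also find the transition area and the exact number of solutions (Theorem~\ref{teoclass}).

Section~\ref{SecRad} is devoted to radial densities. There every isoperimetric set is radial outside a single annulus, and is given by a quadrature inside it (Theorem~\ref{teorad}). Section~\ref{SecQue} lists some open questions.

Several ingredients come from earlier work. The function $\ell$ expresses the classical first integral for curves of constant curvature in a symmetric surface; see \cite{Rit,KZ}. The link between graphs of constant mean curvature and domains minimising the ratio of perimeter to volume goes back to Giusti \cite{Giu}. Minimising perimeter minus a multiple of volume is a standard device, see \cite{ACC}. The comparison of $P_f-h|\cdot|_f$ among candidates of equal curvature $h$ is a key step of \cite{LPPS}.

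\section{The isoperimetric problem for a symmetric density}\label{SecGen}

We use one notation for both cases. In the \emph{layered case} $(x,y)$ are Cartesian coordinates, $X=Y=\R$ and $\varrho\equiv1$. In the \emph{radial case} $x\in X=\R/2\pi\mathbb Z$ is the angle, $y\in Y=(0,\infty)$ is the radius, and $\varrho(y)=y$. The density $f=f(y)$ is always positive, lower semicontinuous and bounded on bounded sets. Let $L\in\{\infty,2\pi\}$ be the length of $X$, with the convention $\infty\cdot0=0$. Put
$$
J=\varrho f,\qquad d\mu=J\,dy,
$$
and define $J=0$ at the two ends of $Y$. Sets are identified up to null sets. For $T\subset Y$ we write $p(T)=\int_YJ\,d|D\chi_T|$. If this is finite, $T$ is a locally finite union of intervals and $p(T)$ is the sum of $J$ over their endpoints.

Let $E\subset X\times Y$ have finite area $|E|_f$ and finite perimeter $P_f(E)$. Computing the inner normal $(\nu_x,\nu_y)$ and $\Hu$ in the flat metric of $X\times Y$, we have
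$$
P_f(E)=\int_{\FE}\sqrt{f^2\nu_x^2+J^2\nu_y^2}\,d\Hu .
$$
Let $u(y)$ be the length of the slice $E_y=\{x:(x,y)\in E\}$, and put
$$
U=\{0<u<L\},\qquad T_s=\{u>s\}.
$$
We recall two standard slicing formulae (see \cite[Chapters 2 and 3]{AFP}). If $\phi=\phi(x)$ is bounded and continuous, $B\Subset Y$ is a Borel set and $\psi\ge0$ is a Borel function, then
\begin{align}
D\Big(\int_{E_y}\phi\,dx\Big)(B)&=\int_{\FE\cap(X\times B)}\phi\,\nu_y\,d\Hu,\label{slice1}\\
\int_{\FE}\psi\,|\nu_x|\,d\Hu&=\int_Y\sum_{x\in\partial E_y}\psi(x,y)\,dy.\label{slice2}
\end{align}
In particular $u\in BV_{\rm loc}(Y)$. For a.e.\ $y\in U$ the set $\partial E_y$ has at least two points. Together with the coarea formula this gives
\begin{equation}\label{basic}
P_f(E)\ge2\int_Uf\,dy,\qquad P_f(E)\ge\int_0^Lp(T_s)\,ds,\qquad |E|_f=\int_0^L\mu(T_s)\,ds .
\end{equation}
The second inequality is strict if $\mu(U)>0$, because then $\nu_x\ne0$ on a set of positive length.

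\subsection{Admissible pairs and calibrations}

Let $(a,b)\subset Y$ be an interval, possibly reaching the ends of $Y$, such that $\mu(a,b)$ and $\int_a^bf\,dy$ are finite. Let $S\subset Y\setminus(a,b)$ have $\mu(S)$ and $p(S)$ finite. \emph{In the layered case we only allow $S=\emptyset$.} Put $S'=S\cup(a,b)$ and
\begin{align*}
\ell(a)&=\begin{cases}J(a)&\text{if $S$ contains a left neighbourhood of $a$,}\\-J(a)&\text{otherwise,}\end{cases}\\
\ell(b)&=\begin{cases}-J(b)&\text{if $S$ contains a right neighbourhood of $b$,}\\J(b)&\text{otherwise.}\end{cases}
\end{align*}
We join these values by $\ell(y)=\ell(a)+h\mu(a,y)$, which determines the constant $h$. Writing $\Phi(T)=p(T)-h\mu(T)$, we see that $h$ is the only constant for which $\Phi(S')=\Phi(S)$. Moreover, for $a<y<b$,
\begin{equation}\label{incr}
\begin{aligned}
\Phi(S\cup(a,y))-\Phi(S)&=J(y)-\ell(y),\\
\Phi(S\cup(y,b))-\Phi(S)&=J(y)+\ell(y).
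\end{aligned}
\end{equation}

We call the pair $(S,(a,b))$ \emph{admissible} if $|\ell|<J$ on $(a,b)$. It is \emph{admissible for $v$} if in addition $L\mu(S)<v<L\mu(S')$; in the layered case this holds for every $v>0$. For an admissible pair we set
$$
\gamma=\frac{\sqrt{J^2-\ell^2}}{\varrho},\qquad q=\frac{-\ell}{\varrho\sqrt{J^2-\ell^2}},\qquad G=2\int_a^b\gamma\,dy,
$$
$$
A(v)=L\,\Phi(S)+hv+G .
$$
By lower semicontinuity of $J$, the function $q$ is locally bounded in $(a,b)$. Finally, for a function $w$ on $(a,b)$ with $0\le w\le L/2$, let
$$
E(w)=(X\times S)\cup\{(x,y):a<y<b,\ |x|<w(y)\}.
$$

\begin{rmk}
When $w'=q$, the ratio $\ell/J$ is, up to sign, the cosine of the angle between $\partial E(w)$ and the level curves of $y$. The continuity of $\ell$ is therefore the Snell law of \cite{CMV}, and $\ell'=hJ$ says that the generalised curvature is $h$. Where $f$ is constant, the graph of $w$ is an arc of Euclidean curvature $h$.
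\end{rmk}

\begin{lemma}\label{lemup}
Fix an admissible pair.
\begin{enumerate}
\item[(i)] Let $w$ be locally Lipschitz, monotone near $a$ and near $b$, and bounded near those endpoints which lie in $Y$. If $v=|E(w)|_f<\infty$, then
\begin{equation}\label{ident}
P_f(E(w))=L\,\Phi(S)+hv+2\int_{\{0<w<L/2\}}\Big(\sqrt{f^2+J^2w'^2}+\ell w'\Big)dy .
\end{equation}
The integrand equals $\gamma$ wherever $w'=q$.
\item[(ii)] If the pair is admissible for $v$ and $\ep>0$, then some $E(w)$ has area $v$ and perimeter at most $A(v)+\ep$. In particular $I_f(v)\le A(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Passing from $X\times S$ to $E(w)$ adds two graphs and modifies the boundary on $\{y=a\}$ and $\{y=b\}$. By the choice of signs in $\ell(a)$ and $\ell(b)$,
$$
P_f(E(w))=L\,p(S)+2\int_{\{0<w<L/2\}}\sqrt{f^2+J^2w'^2}\,dy+2\big[\ell w\big]_a^b .
$$
An endpoint which is an end of $Y$ contributes nothing to the bracket. Indeed, if $b$ is such an end, then $|\ell(y)|w(y)=|h|\,\mu(y,b)\,w(y)\to0$ as $y\to b$, because $w$ is monotone near $b$ and $\mu$-integrable. Now
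$$
2\big[\ell w\big]_a^b=2\int_a^b\ell w'\,dy+2h\int_a^bw\,d\mu=2\int_a^b\ell w'\,dy+h\big(v-L\mu(S)\big),
$$
which gives \eqref{ident}. The last assertion is a direct computation.

(ii) Let $C\subset(a,b)$ be a compact interval and $W$ a primitive of $q\chi_C$. For $s\in\R$ put $w_s=\min\{(W+s)_+,L/2\}$. The area of $E(w_s)$ varies continuously from $L\mu(S)$ to $L\mu(S')$, so it equals $v$ for some $s$. The integrand in \eqref{ident} is $\gamma$ on $C$ and $f$ off $C$. Hence
$$
P_f(E(w_s))\le A(v)+2\int_{(a,b)\setminus C}f\,dy,
$$
and it suffices to take $C$ large.
\end{proof}

\begin{lemma}\label{lemcal}
Let $E$ have finite area and perimeter, and consider an admissible pair with $(a,b)\subset U$. Then
\begin{equation}\label{calib}
P_f(E)\ge G-\int_{(a,b)}\ell\,dDu+\int_{Y\setminus(a,b)}J\,d|Du| .
\end{equation}
If equality holds, then $U=(a,b)$, and on $(a,b)$ the slices of $E$ are intervals $(\xi-w,\xi+w)$, where $w$ is a primitive of $q$ and $\xi$ is locally constant on $\{0<w<L/2\}$.
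\end{lemma}

\begin{proof}
Over $(a,b)$ the Cauchy--Schwarz inequality gives
$$
\sqrt{f^2\nu_x^2+J^2\nu_y^2}\ge\gamma|\nu_x|-\ell\nu_y,
$$
with equality only if $\nu_y=q|\nu_x|$. Elsewhere the left-hand side is at least $J|\nu_y|$, with equality only if $\nu_x=0$. Integrating over $\FE$ and using \eqref{slice1} and \eqref{slice2}, we get \eqref{calib}.

In the case of equality, \eqref{slice2} shows that $\partial E_y$ is empty for a.e.\ $y\notin(a,b)$ and has exactly two points $\xi\pm w$ for a.e.\ $y\in(a,b)$. Since $\nu_y=q|\nu_x|$, the slicing formulae yield, in distributions on $(a,b)$,
$$
\frac d{dy}\int_{E_y}\phi\,dx=q\,\big(\phi(\xi-w)+\phi(\xi+w)\big).
$$
The choice $\phi=1$ gives $w'=q$. Now fix a compact interval on which $0<w<L/2$, and take $\phi=e^{i\tau x}$. Here $\tau=1$ in the radial case, while in the layered case $\tau>0$ is any number with $\tau w<\pi$ on the interval. The function $Z=e^{i\tau\xi}\sin(\tau w)$ then satisfies $Z'=\tau w'\cot(\tau w)Z$. Thus $e^{i\tau\xi}=Z/\sin(\tau w)$ is constant for each such $\tau$, and so is $\xi$.
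\end{proof}

\subsection{Reduction to one variable}

We now find a suitable calibration for a given set.

\begin{prop}\label{propred}
Let $E$ have finite area $v$ and finite perimeter, and suppose $0<\mu(U)<\infty$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] Some set $F$ of area $v$, equal to $E$ outside $X\times U$, has $P_f(F)<P_f(E)$. Moreover, $U$ is unbounded in the layered case, and $F$ is a radial set in the radial case.
\item[(b)] There is a pair admissible for $v$, with $\{u=L\}\subset S\subset S'\subset\{u>0\}$, for which the right-hand side of \eqref{calib} is at least $A(v)$. In particular $P_f(E)\ge A(v)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal S$ be the class of sets $T$ with $\{u=L\}\subset T\subset\{u>0\}$ and $p(T)<\infty$. It contains $T_s$ for a.e.\ $s\in(0,L)$. We assume that (a) fails. In Steps 1 and 2 we find $h\in\R$ and two minimisers $S$ and $S'=S\cup(a,b)$ of $\Phi_h=p-h\mu$ on $\mathcal S$, with $L\mu(S)<v<L\mu(S')$ and with no minimiser strictly between them. By \eqref{incr} and \eqref{basic}, the pair $(S,(a,b))$ is then admissible for $v$, and its constant is $h$.

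\emph{Step 1: The layered case.}
Let $h$ be the infimum of $p(T)/\mu(T)$ over the intervals $T\subset U$. Then $\Phi_h\ge0$ on $\mathcal S$, so $P_f(E)>hv$ by \eqref{basic}. Suppose that a minimising sequence of intervals $T^n$ has $\mu(T^n)\to0$. Then $p(T^n)\to0$, so $U$ is unbounded. The rectangles of area $v$ over $T^n$ have perimeter
$$
v\,p(T^n)/\mu(T^n)+2\mu(T^n)\longrightarrow hv .
$$
This gives (a), which we have excluded.

Hence the masses stay away from $0$ along every minimising sequence. Pass to a subsequence whose endpoints converge in $[-\infty,\infty]$. The masses converge to that of the limit interval, since $\mu(U)<\infty$, and $J$ is lower semicontinuous on $[-\infty,\infty]$. So the infimum is attained. For the same reason there is an optimal interval $(a,b)$ of least mass. We take $S=\emptyset$ and $S'=(a,b)$. Every component of a minimiser of $\Phi_h$ is an optimal interval, so no minimiser lies strictly between them.

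\emph{Step 2: The radial case.}
Put $\bar v=v/2\pi$. Since $\mu(U)<\infty$ and $J$ is locally bounded away from $0$, the sublevel sets of $p$ in $\mathcal S$ are compact in $L^1(\mu)$. Thus $m(h)=\min_{\mathcal S}\Phi_h$ exists for every $h$, and $m$ is concave and continuous. As $\mu(U)>0$, some level sets $T_s\in\mathcal S$ have mass less than $\bar v$ and some have greater mass. Therefore $m(h)+h\bar v\to-\infty$ as $|h|\to\infty$, and we fix a maximum point $h$ of this function.

If $T$ minimises $\Phi_{h+\delta}$, then
$$
m(h)-\delta\mu(T)\le m(h+\delta)\le m(h)-\delta\bar v .
$$
Letting $\delta\to0$ from each side, we obtain a minimiser of $\Phi_h$ with mass at least $\bar v$ and one with mass at most $\bar v$. No minimiser $T$ has mass exactly $\bar v$. Otherwise
$$
P_f(X\times T)=2\pi m(h)+hv\le\int_0^{2\pi}p(T_s)\,ds<P_f(E),
$$
and (a) would hold.

Since $p(T\cup T')+p(T\cap T')\le p(T)+p(T')$, the union of two minimisers is a minimiser. By compactness we may choose a minimiser $S$ of largest mass below $\bar v$, and then a minimiser $S'\supset S$ of least mass above $\bar v$. There is none strictly between them. If $(a,b)$ is a component of $S'\setminus S$, then
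$$
\Phi_h(S\cup(a,b))+\Phi_h(S'\setminus(a,b))=\Phi_h(S)+\Phi_h(S').
$$
So $S\cup(a,b)$ is a minimiser, and it must equal $S'$.

\emph{Step 3: The lower bound.}
For $T\in\mathcal S$ let
$$
\widetilde\Phi(T)=\int_{Y\setminus(a,b)}J\,d|D\chi_T|-\int_{(a,b)}\ell\,dD\chi_T-h\mu(T).
$$
By the coarea formula, the right-hand side of \eqref{calib} equals $G+hv+\int_0^L\widetilde\Phi(T_s)\,ds$. It is therefore enough to prove $\widetilde\Phi(T)\ge\Phi(S)$. An integration by parts on $(a,b)$ gives $\widetilde\Phi=\Phi_-+\Phi_+$, where
\begin{align*}
\Phi_-(T)&=\int_{\{y\le a\}}J\,d|D\chi_T|+\ell(a)\chi_T(a^+)-h\mu(T\cap\{y<a\}),\\
\Phi_+(T)&=\int_{\{y\ge b\}}J\,d|D\chi_T|-\ell(b)\chi_T(b^-)-h\mu(T\cap\{y>b\}).
\end{align*}
Each of these is $0$ if the corresponding endpoint is an end of $Y$. The definition of $\ell(a)$ and $\ell(b)$ gives $\Phi_\pm(S')=\Phi_\pm(S)$.

Suppose $a\in Y$. Let $T^*\in\mathcal S$ agree with $T$ below $a$. Above $a$, let it agree with $S$ if $\chi_T(a^+)=0$ and with $S'$ otherwise. Neither $T^*$ nor $S$ has boundary points in $(a,b)$, so
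$$
\Phi_-(T)+\Phi_+(S)=\Phi(T^*)\ge\Phi(S)=\Phi_-(S)+\Phi_+(S).
$$
Thus $\Phi_-(T)\ge\Phi_-(S)$. In the same way $\Phi_+(T)\ge\Phi_+(S)$, and we add the two inequalities.
\end{proof}

\begin{prop}\label{proprig}
Let $E$ be as in Proposition~\ref{propred}. Suppose that it has least perimeter among the sets of area $v$ which equal $E$ outside $X\times U$. Then, after a translation in $x$, we have $E=E(w)$ for a pair admissible for $v$ and a primitive $w$ of $q$ with $0<w<L/2$. Moreover $P_f(E)=A(v)$.
\end{prop}

\begin{proof}
Alternative (a) is impossible, so we take the pair given by (b). The sets of Lemma~\ref{lemup}(ii) equal $E$ outside $X\times U$, whence $P_f(E)\le A(v)$. Thus $P_f(E)=A(v)$ and equality holds in Lemma~\ref{lemcal}. It remains to exclude that $w(y_0)\in\{0,L/2\}$ for some $y_0\in(a,b)$.

Such a point is an extremum of $w$, so $\ell(y_0)=0$. It follows that $q=O(|y-y_0|)$ and $w-w(y_0)=O(|y-y_0|^2)$. Replace the slices with $|y-y_0|<\delta$ by empty ones if $w(y_0)=0$, and by full ones otherwise. This removes perimeter at least $2\int_{y_0-\delta}^{y_0+\delta}f$, adds perimeter $O(\delta^2)$, and changes the area by $O(\delta^3)$. We restore the area by adding to $w$ a multiple of a fixed Lipschitz bump supported in $\{0<w<L/2\}$, at a cost $O(\delta^3)$. For small $\delta$ the perimeter decreases, a contradiction.
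\end{proof}

\begin{lemma}\label{lemcut}
Let $E$ have finite area and perimeter, with $\mu(U)>0$, and let $\ep>0$. There is a set of the same area, with perimeter at most $P_f(E)+\ep$, on which $y$ is bounded.
\end{lemma}

\begin{proof}
Since $\int Ju\,dy<\infty$, we can cut $E$ at heights tending to $+\infty$ (and to $-\infty$ in the layered case) which are continuity points of $u$ and along which $Ju\to0$. The added perimeter and the lost area tend to $0$. We restore the area by adding a coordinate square centred at a fixed Lebesgue point of the complement of $E$. The side of this square tends to $0$, and so does its perimeter.
\end{proof}

\section{Layered densities}\label{SecLay}

Here $S=\emptyset$ and $J=f$, and we speak of \emph{admissible intervals}. These are the intervals with $\int_a^bf<\infty$ on which $|\ell|<f$, where $f(\pm\infty)=0$ and
$$
h=\frac{f(a)+f(b)}{\int_a^bf},\qquad\ell(y)=-f(a)+h\int_a^yf .
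$$
For such an interval $G=2\int_a^b\sqrt{f^2-\ell^2}\,dy$.

\subsection{The general case}

\begin{theo}\label{teolay}
For every layered density and every $v>0$,
\begin{equation}\label{formula}
I_f(v)=\inf\{hv+G:(a,b)\text{ admissible}\}.
\end{equation}
A set of area $v$ is isoperimetric if and only if it is a horizontal translate of
$$
\{(x,y):a<y<b,\ |x|<w(y)\},
$$
where $(a,b)$ attains the infimum and $w$ is a positive primitive of $-\ell/\sqrt{f^2-\ell^2}$. Each bounded interval attaining the infimum gives exactly one isoperimetric set of area $v$, up to horizontal translations.
\end{theo}

\begin{proof}
The inequality $\le$ in \eqref{formula} is Lemma~\ref{lemup}(ii). Every set of area $v$ and finite perimeter has $0<\mu(U)<\infty$, by \eqref{basic}. By Lemma~\ref{lemcut}, to prove $\ge$ we may assume that $U$ is bounded, and then Proposition~\ref{propred}(b) holds. Proposition~\ref{proprig} shows that isoperimetric sets have the stated form.

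Conversely, let $w$ be as in the statement. As $\ell$ is monotone, $w$ is monotone near $a$ and near $b$. It increases near a finite $a$ and decreases near a finite $b$, so it is bounded there. By \eqref{ident} the perimeter is $hv+G=I_f(v)$.

Finally, let $(a,b)$ be bounded and optimal. A primitive $W$ of $q$ first increases and then decreases, and exactly one $s$ gives $E((W+s)_+)$ the area $v$. By \eqref{ident} this set has perimeter $hv+2\int_{\{W+s>0\}}\gamma\,dy\le I_f(v)$. Hence it is isoperimetric, and $W+s>0$ on $(a,b)$.
\end{proof}

Since \eqref{formula} is an infimum of affine functions, the next statement follows at once.

\begin{cor}
For every layered density, $I_f$ is concave. Every isoperimetric set is connected and symmetric about a vertical line, and its boundary can contain horizontal segments only at the top and at the bottom. If its area is $v$, its generalised curvature $h$ lies between the one-sided derivatives of $I_f$ at $v$.
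\end{cor}

\emph{In the rest of this section we assume $0<m\le f\le M$ for some constants $m,M$.} Admissible intervals are then bounded, and it is convenient to change parameters. For $h>0$ and $c\in\R$ put $\ell(y)=h\int_c^yf$. Let $(a,b)$ be the component of the open set $\{|\ell|<f\}$ which contains $c$, and define
\begin{equation}\label{Ghc}
G(h,c)=2\int_a^b\sqrt{f^2-\ell^2}\,dy=\frac2h\int_{\ell(a)}^{\ell(b)}\sqrt{1-\ell^2/f^2}\;d\ell .
\end{equation}
Every admissible interval arises in this way. For general $(h,c)$ we only have $\ell(a)\le-f(a)$ and $\ell(b)\ge f(b)$. This is enough for the proof of Lemma~\ref{lemup}, with $\le$ in place of $=$ in \eqref{ident}. Therefore
\begin{equation}\label{formulahc}
I_f(v)=\inf_{h>0,\;c\in\R}\big(hv+G(h,c)\big),\qquad \frac{\pi m}h\le G(h,c)\le\frac{\pi M}h .
\end{equation}
When there are finitely many layers of constant density, \eqref{Ghc} is a finite sum of elementary integrals.

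For an isoperimetric set, $c$ minimises $G(h,\cdot)$. We exploit this by averaging over all other values of $c$ with a singular weight. The computation rests on the classical fact that the half-Laplacian of $\sqrt{(r^2-z^2)_+}$ equals $1$ on $(-r,r)$, whatever the value of $r$ (see \cite{Get}).

\begin{lemma}\label{lemave}
Let $(a,b)$, $h$ and $\ell$ belong to an isoperimetric set, and put $\la_-=f(a)$, $\la_+=f(b)$. Suppose that $f\le\la_-$ on $(-\infty,a)$ and $f\le\la_+$ on $(b,\infty)$. For $k\in\R$ let
$$
\Psi(k)=\int_a^b\sqrt{(f^2-(\ell+k)^2)_+}\,dy+\sum_\pm\frac1{h\la_\pm}\int_{\la_\pm}^\infty\sqrt{(\la_\pm^2-(z\pm k)^2)_+}\,dz .
$$
Then $\Psi(k)\ge\Psi(0)=G/2$ for all $k$, and
\begin{equation}\label{average}
\frac1\pi\int_\R\frac{\Psi(k)-\Psi(0)}{k^2}\,dk=\frac2h-(b-a).
\end{equation}
In particular $b-a\le2/h$.
\end{lemma}

\begin{proof}
Extend $\ell$ to $\R$ by $\ell'=hf$, and let $c$ be the zero of $\ell+k$. By \eqref{formulahc},
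$$
2\Psi(0)=G\le G(h,c)\le2\int_\R\sqrt{(f^2-(\ell+k)^2)_+}\,dy\le2\Psi(k).
$$
For the last inequality we substitute $z=\pm\ell$ on the two outer half-lines, as in \eqref{Ghc}, and use $f\le\la_\pm$ there.

By monotone convergence, we may replace $k^2$ by $k^2+\tau^2$ in \eqref{average} and let $\tau\downarrow0$. We treat the three terms of $\Psi$ separately. The function $\sqrt{r^2-\zeta^2}+i\zeta$, with the principal root, is bounded and holomorphic for $\operatorname{Im}\zeta>0$. The Poisson formula for its real part reads
$$
\frac1\pi\int_\R\frac{\sqrt{(r^2-(z+k)^2)_+}}{k^2+\tau^2}\,dk=\frac{\operatorname{Re}\sqrt{r^2-(z+i\tau)^2}}\tau-1 .
$$
So the first term of $\Psi$, less $\Psi(0)$, contributes
$$
\int_a^b\frac{\operatorname{Re}\sqrt{f^2-(\ell+i\tau)^2}-\gamma}{\tau}\,dy-(b-a).
$$
The integrand tends to $\operatorname{Re}(-i\ell/\gamma)=0$, and its modulus is at most $(\tau+2M)/\gamma$. The function $1/\gamma$ is integrable, since $\int_a^bf^2/\gamma\,dy$ is the weighted length of the graph of $w$. Hence this contribution tends to $-(b-a)$.

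For each of the other two terms, with $\la=\la_\pm$, the contribution increases to
$$
\frac1{\pi h\la}\int_{-\la}^\la\sqrt{\la^2-t^2}\int_\la^\infty\frac{dz}{(z-t)^2}\,dt=\frac1{\pi h\la}\int_{-\la}^\la\sqrt{\frac{\la+t}{\la-t}}\,dt=\frac1h .
$$
Adding the three limits gives \eqref{average}.
\end{proof}

\begin{cor}\label{cormax}
Let $f$ be a nonconstant layered density with $0<m\le f\le\la$. Then no isoperimetric set has $f(a)=f(b)=\la$.

In particular, suppose that $f=1$ on a nonempty, closed, proper union of horizontal strips and lines, and $f=\la>1$ elsewhere. Then the top or the bottom of every isoperimetric set lies in that union.
\end{cor}

\begin{proof}
Suppose $f(a)=f(b)=\la$. Lemma~\ref{lemave} gives $2\la=h\int_a^bf\le h\la(b-a)\le2\la$. So $f=\la$ a.e.\ in $(a,b)$, and $G=\pi\la/h$. Choose $y_0$ with $f(y_0)<\la$, and $c>y_0$ with $h\int_{y_0}^cf=f(y_0)$. The interval associated with $(h,c)$ lies above $y_0$, whence
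$$
G(h,c)\le\frac2h\int_{-f(y_0)}^\la\sqrt{1-z^2/\la^2}\,dz<\frac{\pi\la}h .
$$
This contradicts \eqref{formulahc}.
\end{proof}

\subsection{The strip}

We now consider layered densities such that
\begin{equation}\label{genstrip}
f=\la_-\ \text{ on }\{y<-1\},\qquad f=\la_+\ \text{ on }\{y>1\},
\end{equation}
with no further condition on $[-1,1]$. A set \emph{crosses the strip} if it meets both of these half-planes in positive measure. We begin with existence.

\begin{prop}\label{propex}
For the densities \eqref{genstrip}, isoperimetric sets exist for every area.
\end{prop}

\begin{proof}
The function $G(h,c)$ is lower semicontinuous. Indeed, $f-|\ell|$ has a positive minimum on each compact subinterval of $(a,b)$, so that subinterval stays inside the interval associated with all nearby parameters. By the bounds in \eqref{formulahc} we may confine $h$ to a compact subset of $(0,\infty)$. For such $h$ we have $G(h,c)=\pi\la_\pm/h$ when $\pm c$ is large. So the infimum in \eqref{formulahc} is attained. The set $E((W+s)_+)$ from the end of the proof of Theorem~\ref{teolay} then has area $v$ and perimeter at most $I_f(v)$.
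\end{proof}

\begin{theo}\label{teostrip}
Let $f$ be a nonconstant density as in \eqref{genstrip}, and suppose that
$$
\frac12\int_{-1}^1f\,dy\le\min\{\la_-,\la_+\}.
$$
Then no isoperimetric set crosses the strip.
\end{theo}

\begin{proof}
After a reflection, $\la_-\le\la_+$. Suppose that an isoperimetric set has $a<-1$ and $b>1$. Lemma~\ref{lemave} applies, and now
$$
\Psi(k)=\int_\R\sqrt{(f^2-(\ell+k)^2)_+}\,dy .
$$
Put $s=-\ell(1)$, so that $s<\la_-$. From $\ell(b)=\la_+$ and $\ell(a)=-\la_-$ we get
$$
b-1=\frac{\la_++s}{h\la_+},\qquad -1-a=\frac{\la_--s-h\int_{-1}^1f}{h\la_-}.
$$
Hence \eqref{average} becomes
\begin{equation}\label{key}
0\le\frac1\pi\int_\R\frac{\Psi(k)-\Psi(0)}{k^2}\,dk=\Big(\frac1{\la_-}\int_{-1}^1f\,dy-2\Big)+\frac{s(\la_+-\la_-)}{h\la_-\la_+}.
\end{equation}
By hypothesis the term in parentheses is not positive.

\emph{Step 1: The case $\la_-=\la_+=\la$.}
Here \eqref{key} forces $\int_{-1}^1(f-\la)\,dy=0$, and forces the continuous function $\Psi$ to be constant. Its value for large $|k|$ is $\pi\la/2h$. So, for every $k$,
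$$
0=\Psi(k)-\frac{\pi\la}{2h}=\int_{-1}^1\bigg(\sqrt{\Big(1-\frac{(\ell+k)^2}{f^2}\Big)_+}-\sqrt{\Big(1-\frac{(\ell+k)^2}{\la^2}\Big)_+}\;\bigg)f\,dy .
$$
Integrating in $k$ we obtain $\int_{-1}^1(f-\la)f\,dy=0$, and therefore $\int_{-1}^1(f-\la)^2\,dy=0$. Thus $f=\la$ a.e., and $f\le\la$ everywhere by lower semicontinuity. As $f$ is not constant, this contradicts Corollary~\ref{cormax}.

\emph{Step 2: The case $\la_-<\la_+$.}
Taking $k$ large and positive, we see that $\Psi(0)\le\pi\la_-/2h$. Keeping only the half-line $\{y>1\}$, we also have
\begin{equation}\label{upperhalf}
\Psi(k)\ge\frac1h\int_{k-s}^\infty\sqrt{(1-z^2/\la_+^2)_+}\,dz .
\end{equation}
For $k\le s-\la_+$ the right-hand side is $\pi\la_+/2h$. Restricting the integral in \eqref{key} to these $k$ gives
$$
\frac{\la_+-\la_-}{2h(\la_+-s)}\le\frac{s(\la_+-\la_-)}{h\la_-\la_+},\qquad\text{so}\qquad\la_-\la_+\le2s(\la_+-s)\le\frac{\la_+^2}2 .
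$$
Hence $s>0$ and $\la_+\ge2\la_-$. But then \eqref{upperhalf} with $k=0$ gives $\Psi(0)>\pi\la_+/4h\ge\pi\la_-/2h$, a contradiction.
\end{proof}

\begin{ex}\label{exsharp}
There are densities \eqref{genstrip} with $\la_\pm=1$ and $\frac12\int_{-1}^1f$ arbitrarily close to $1$ for which, at some area, \emph{every} isoperimetric set crosses the strip. We use a light strip with a thin heavy core, which keeps the set centred.

Let $K(z)=z^2/\sqrt{1-z^2}$ on $(-1,1)$ and $K=0$ elsewhere, so that $\int K=\pi/2$. With $r=0.95$ and $0<\delta\le0.02$, put
$$
\eta=-\chi_{[-r,r]}+\frac{10^4}{2\delta}\,\chi_{(-\delta,\delta)},\qquad Q(c)=\int_\R\eta(t)K(t-c)\,dt .
$$
Since $\int_{-r}^rK=\arcsin r-r\sqrt{1-r^2}>0.95$, we can fix $\delta$ so small that $Q(0)<-0.9$. For $|c|\ge1$ only one half of the kernel meets $[-r,r]$, so $Q(c)\ge-\pi/4>-0.8$. For $0.04\le|c|\le1$ we have $K(t-c)\ge0.02^2$ on half of $(-\delta,\delta)$, so $Q(c)\ge2-\pi/2>0$.

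For small $\ep>0$ define $f$ by $f(y(t))=1+\ep\eta(t)$, where $y(t)=\int_0^t(1+\ep\eta)^{-1}$. Then $f=1$ outside the strip $\{|y|\le y(r)\}$, and its mean $r/y(r)$ across this strip tends to $1$ as $\ep\to0$. We measure heights, including $c$, in the coordinate $t=\int_0^yf$. Then $\ell=h(t-c)$, and the associated interval has endpoints $c\pm1/h+O(\ep)$. Uniformly for $c\in\R$ and $1/2\le h\le2$,
$$
G(h,c)=\frac\pi h+2\ep\int_\R\eta(t)K(h(t-c))\,dt+O(\ep^{3/2}).
$$
To see this, expand $\sqrt{1-\ell^2/(1+\ep\eta)^2}$ in $\ep$ where $1-|\ell|\ge2\ep\max|\eta|$. The remainder is $O(\ep^2(1-|\ell|)^{-3/2})$. The remaining values of $t$ contribute $O(\ep^{3/2})$ to each term.

Take any isoperimetric set of area $\pi$. By \eqref{formulahc}, its parameters satisfy $h\to1$ as $\ep\to0$, and $G(h,c)\le G(h,0)$. Hence $Q(c)\le Q(0)+o(1)$, and so $|c|<0.04$ for small $\ep$. Its interval therefore contains $[-r,r]$ when $\ep$ is small, and the set crosses the strip. A dilation of the plane normalises the width of the strip.
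\end{ex}

We end this section with the density of \cite{CMV}. The list of shapes below is due to \cite{CMV} and \cite{LPPS}. What we add is the formula for $v_0$ and the number of solutions. Put
$$
\Gamma(z)=2\int_{-1}^z\sqrt{1-t^2}\,dt+2\int_z^\la\sqrt{1-t^2/\la^2}\,dt,\qquad g(h)=\frac{\Gamma(2h-1)}h .
$$

\begin{theo}\label{teoclass}
Let $f=1$ on $\{|y|\le1\}$ and $f=\la>1$ elsewhere, and set
$$
v_0=\min_{0<h<1}\frac{g(h)-\pi}{1-h}.
$$
Then $v_0>\pi$. Up to horizontal translations and the reflection $y\mapsto-y$, the isoperimetric sets of area $v$ are:
\begin{itemize}
\item[(a)] the discs contained in the strip, if $v\le\pi$;
\item[(b)] the piece of the strip closed by two semicircles, if $\pi<v<v_0$;
\item[(c)] that set and exactly one three-arc set, if $v=v_0$;
\item[(d)] exactly one three-arc set, if $v>v_0$.
\end{itemize}
The curvature of the three-arc set is the unique minimum point of $hv+g(h)$ in $(0,1)$.
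\end{theo}

\begin{proof}
We use Theorem~\ref{teolay} and Proposition~\ref{propex}. By Corollary~\ref{cormax} and a reflection, an optimal interval has $a\in[-1,1]$. If $b\le1$, then $h\ge1$ and $G=\pi/h$. The least value of $hv+G$ in this family is $2\sqrt{\pi v}$ for $v\le\pi$ and $v+\pi$ for $v\ge\pi$. It corresponds to the sets in (a) and (b).

If $b>1$, admissibility means that $z=\ell(1)=h(1-a)-1$ is less than $1$, and then $G=\Gamma(z)/h$. We have $\Gamma'=-2D$, where
$$
D(z)=\sqrt{1-z^2/\la^2}-\sqrt{1-z^2}
$$
is positive for $z\ne0$. So lowering $a$ with $h$ fixed decreases $G$, and an optimal interval has $a=-1$, $0<h<1$ and $G=g(h)$. These intervals give the three-arc sets.

Since $\Gamma\ge\Gamma(1)>\pi$, the quotient defining $v_0$ exceeds $\pi/h$ and diverges at both ends of $(0,1)$. Thus its minimum exists and $v_0>\pi$. Also $hv+g(h)>2\sqrt{\pi v}$, which settles $v\le\pi$. For $v>\pi$, the inequality $hv+g(h)\le v+\pi$ has a solution $h$ exactly when $v\ge v_0$, and the strict inequality has one exactly when $v>v_0$.

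Finally, differentiation gives $(h^3g'')'=-16h^2D''(2h-1)$, and
$$
D''(z)=(1-z^2)^{-3/2}-\la^{-2}(1-z^2/\la^2)^{-3/2}>0 .
$$
So $h^3g''$ is strictly decreasing, and $g''$ can only change sign from positive to negative. Hence $hv+g(h)$ has at most one local minimum in $(0,1)$.
\end{proof}

\section{Radial densities}\label{SecRad}

We return to polar coordinates, in which a translation in $x$ is a rotation about the origin. The radial sets are the sets $X\times T$. They have area $2\pi\mu(T)$ and perimeter $2\pi p(T)$.

\begin{theo}\label{teorad}
For every radial density and $0<v<|\R^2|_f$,
$$
I_f(v)=\min\Big\{\inf_{2\pi\mu(T)=v}2\pi p(T),\ \ \inf A(v)\Big\},
$$
where the second infimum runs over the pairs admissible for $v$. A nonradial set of area $v$ is isoperimetric if and only if it is a rotation of a set $E(w)$, where the pair satisfies $A(v)=I_f(v)$ and $w$ is a primitive of $q$ with $0<w<\pi$.

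In particular, every isoperimetric set is symmetric about a line through the origin, and is radial outside a single annulus $\{a<y<b\}$, with $0\le a<b\le\infty$.
\end{theo}

\begin{proof}
The inequality $\le$ follows from Lemma~\ref{lemup}(ii). For the converse it is enough, by Lemma~\ref{lemcut}, to consider radial sets and bounded nonradial sets. The latter have $0<\mu(U)<\infty$, and either alternative of Proposition~\ref{propred} gives the required bound. The sets $E(w)$ in the statement have perimeter $A(v)$ by \eqref{ident}, so they are isoperimetric.

Now let $E$ be isoperimetric and not radial. In view of Proposition~\ref{proprig}, we only need to show that $\mu(U)<\infty$. Suppose that $\mu(U)=\infty$, so that $U$ is unbounded.

\emph{Step 1: $U$ contains no half-line.}
Otherwise $\int^\infty f\,dy<\infty$ by \eqref{basic}, and hence $\liminf_{y\to\infty}J=0$. Since $\mu(Y)=\infty$, we can choose $\alpha<\beta$ arbitrarily large, with $J(\alpha)+J(\beta)$ arbitrarily small and $2\pi\mu(\alpha,\beta)>v$. A sector of area $v$ in the annulus $\{\alpha<y<\beta\}$ has perimeter at most
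$$
2\pi\big(J(\alpha)+J(\beta)\big)+2\int_\alpha^\infty f\,dy .
$$
So $I_f(v)=0<P_f(E)$, which is impossible.

\emph{Step 2: $U$ is an interval.}
By Step 1 there are arbitrarily large continuity points $R$ of $u$ with $u(R)\in\{0,2\pi\}$. Let $E^R$ agree with $E$ on $\{y<R\}$. On $\{y>R\}$, let it be empty if $u(R)=0$ and equal to $X\times(R,R+1)$ otherwise. Then $E^R$ and $E$ have the same outer trace on $\{y=R\}$. Therefore $E^R$, like $E$, has least perimeter under area-preserving modifications in $\{y<R\}$. For large $R$, Proposition~\ref{proprig} applies to $E^R$ and shows that $U\cap(0,R)$ is an interval. So $U$ is an unbounded interval, contradicting Step 1.
\end{proof}

\begin{rmk}
For the ball densities of \cite{CMV}, the sets of type (b) in their Proposition 3.19 come from intervals $(a,1)$. In their Proposition 3.22, type (B) comes from $S=(0,1)$ and $a=1$, and type (C) from $S=\emptyset$ and $a<1<b$. For a general radial density, Theorem~\ref{teorad} is less explicit than Theorem~\ref{teolay}, since it still involves a minimisation over subsets of the half-line.
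\end{rmk}

\section{Open questions}\label{SecQue}

\begin{que}[Unequal outer values]
Example~\ref{exsharp} shows that Theorem~\ref{teostrip} is optimal when $\la_-=\la_+$. For fixed $\la_-<\la_+$, what is the largest bound on the mean of $f$ which prevents crossing?
\end{que}

\begin{que}[Several strips]
In Theorem~\ref{teoclass} the function $I_f$ has a single corner, at $v_0$. How many corners can it have for a density with $n$ constant layers?
\end{que}

\begin{que}[Higher dimensions]
Our formulae are explicit because the equation $\ell'=hJ$ has only a two-parameter family of solutions $(h,\ell)$. In $\R^N$, $N\ge3$, it becomes a divergence equation on the projection of the set. Is there a comparably explicit description of $I_f$ for arbitrary layered densities in $\R^N$?
\end{que}

\end{document}
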